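\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE Splitting of a pulse into an array of solitons\\[2mm]
by a local defect or breather}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

The passage of a pulse through a pointlike nonlinear defect, static or
oscillating, is considered in a self-focusing waveguide. An incident pulse of
large amplitude $N$ contains $O(N)$ solitons. It is proved that, behind a
defect of any fixed strength $\Gamma\neq0$, their number is asymptotic to
${\cal C}N^2$, with ${\cal C}>0$. The coefficient ${\cal C}$, the energy of the
solitons, and their distribution in amplitude and velocity are found in an
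analytical form. The splitting does not require third-order dispersion. For the
static defect, the result applies to Gaussian and sech pulses, and the array is
locally equidistant in velocity. For the sech pulse, ${\cal C}=|\Gamma|/\pi$ as
long as $|\Gamma|\le\pi/(2\ln\varphi)$, where $\varphi$ is the golden ratio.
The quadratic law for the sech pulse is also established for a breather of any
frequency. Finally, a defect whose strength exceeds a constant multiple of $N$
is shown to destroy all the solitons, whatever its frequency. This order of the
threshold is sharp.

\section{Introduction}

A short piece of nonlinear dispersionless fiber, spliced into an optical link,
acts on a passing pulse as a pointlike defect \cite{BKM}. Kevrekidis {\it et
al.} \cite{K} proposed that a small pinned breather in a molecular chain acts
in the same way, with a strength that oscillates in time. In both settings, the
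basic question is what comes out of the defect. If the host medium is
self-focusing and its third-order dispersion (TOD) is negligible, the model of
Ref.~\cite{K} is, in normalized units, the nonlinear Schr\"odinger equation
\begin{equation}
iu_z+\tfrac12u_{\tau\tau}+|u|^2u+\Gamma\delta(z)\cos^2(\omega\tau)|u|^2u=0.
\label{model}
\end{equation}
Here $z$ is the propagation distance, $\tau$ is the reduced time, $\Gamma$ is
the strength of the defect, and $\omega$ is its frequency, $\omega=0$ being the
static case. The defect changes only the phase of the field \cite{K}. It turns
a real pulse $u(-0,\tau)=NA(\tau)$ into
\begin{equation}
q(\tau)\equiv u(+0,\tau)=NA(\tau)e^{iN^2S(\tau)},\qquad
S=\Gamma A^2\cos^2(\omega\tau),
\label{q}
\end{equation}
and conserves the energy $E=\int|u|^2d\tau=N^2\int A^2d\tau$.

In Ref.~\cite{K}, a Gaussian pulse in a {\em linear} host was shown to become a
series of overlapping Gaussians, and computations showed its break-up into an
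array of peaks. The break-up was attributed to TOD, and it was argued that the
bulk nonlinearity alone does not separate the pulses. For the nonlinear host the
results were numerical: in the presence of TOD, the fundamental soliton survived
up to the largest strength displayed, $|\Gamma|=11$.

The solitons contained in the field (\ref{q}) are given by the eigenvalues of
the Zakharov-Shabat (ZS) problem \cite{ZS}. For a real single-humped pulse,
their number is fixed by the area and is proportional to $N$ \cite{SY,KS}. A
chirp may split a soliton or destroy it \cite{KEM,CGM}, and it reduces the
number of solitons in an exactly solvable family \cite{TV}. Moving solitons are
also generated by a pair of rectangular pulses \cite{TA}. The most advanced
results for large chirped pulses concern the semiclassical potentials
$NAe^{iNS}$. There $O(N)$ eigenvalues, of size $O(N)$, lie along complex arcs
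\cite{Bronski,Miller}, and a quantization rule has been proved for a particular
analytic profile \cite{FHK}. This theory does not cover Eq.~(\ref{q}), in which
the phase is proportional to the {\em square} of the amplitude. To our
knowledge, the solitons have not been counted in that regime.

The objective of this work is to count them. In section 2 we prove that their
number is
\begin{equation}
{\cal N}=[{\cal C}+o(1)]N^2,\qquad N\to\infty,
\label{main}
\end{equation}
with an explicit ${\cal C}>0$, and we find their distribution. Thus the number
of solitons exceeds the area of the pulse by an unbounded factor. (Failure of
the Weyl count for complex potentials is known for Schr\"odinger operators, see
Ref.~\cite{Cuenin}.) The derivation has two ingredients. The first is the
representation of a transfer matrix as a product of Landau-Zener matrices, which
is standard for two-level systems with real energy \cite{Zener,ISN,WZ}, and is
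needed here for a complex spectral parameter. The second is the counting of
zeros through the mean of a logarithm, as in the theory of almost periodic
functions \cite{JT}. The main difficulty is that the Landau-Zener description
fails near the caustics and near zero velocity. A trace formula will show that
these regions contain only $o(N^2)$ solitons.

In section 3 the general law is made explicit for the static defect. The output
is an array of genuine solitons with different velocities, formed without TOD.
In section 4 the law is established for the sech pulse and a breather of any
frequency. In section 5 it is proved that no soliton is left if $|\Gamma|$
exceeds a constant multiple of $N$. That result holds for all $N$, including the
fundamental soliton, $N=1$.

\section{Analytical consideration of the transmitted pulse}

\subsection{The scattering problem}

In this section, $A>0$ and $S\neq{\rm const}$ are any real-analytic functions on
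the real line such that $A,A',A'',S',S''=O(e^{-|\tau|})$. The letters $C$ and
$c$ stand for positive constants independent of $N$.

The ZS equations are $v_1'=-i\lambda v_1+qv_2$, $v_2'=-q^*v_1+i\lambda v_2$. We
set
\[
\lambda=\tfrac12(-N^2k+iy).
\]
An eigenvalue with $y>0$ corresponds to a soliton with amplitude $y$, energy
$2y$ and velocity $V=d\tau/dz=N^2k$. By the number of solitons ${\cal N}$ we
always mean the number of such eigenvalues, counted with multiplicity. In the
generic case of simple eigenvalues and no real spectral singularities, the field
resolves at $z\to\infty$ into these solitons and decaying radiation \cite{BJM}.

The substitution $f_1=v_1e^{i\lambda\tau}$, $f_2=v_2e^{i\lambda\tau+iN^2S}$
gives
\begin{equation}
f'=\begin{pmatrix}0&g\\-g&ih-y\end{pmatrix}f,\qquad g=NA,\quad h=N^2(S'-k).
\label{sys}
\end{equation}
Let ${\cal T}_J$ be the transfer matrix of Eq.~(\ref{sys}) across an interval
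$J$. It is unitary for $y=0$. The eigenvalues are the zeros, with $y>0$, of the
Jost coefficient
\[
a(k,y)=\lim_{L\to\infty}({\cal T}_{[-L,L]})_{11}.
\]
It is convenient to allow complex $y$, keeping $k$ real. Then
\begin{equation}
a(k,y+it)=a(k+t/N^2,y).
\label{shift}
\end{equation}

We use the following standard properties of $a$ \cite{FT}. In the upper
half-plane of $\lambda$, $|a|\le1$. Owing to the exponential decay of $q$, the
Neumann series for $a$ converges and is analytic for $\im\lambda>-1/2$. At fixed
$N$, $a=1+E/(2i\lambda)+O(\lambda^{-2})$ for large $\lambda$ with
$\im\lambda\ge-1/4$. Let $(k_n,y_n)$ be the zeros of $a$ with $y_n>-1/2$.
Jensen's formula in a shifted half-plane gives the trace formula
\begin{equation}
\int\ln|a(k,y)|\,dk=-\pi\int A^2d\tau+\frac{2\pi}{N^2}\sum_n(y_n-y)_+ ,
\qquad y\ge-\tfrac12,
\label{trace}
\end{equation}
where $x_+=\max(x,0)$.

\subsection{Estimates away from the resonances}

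We call the zeros of $h$ resonances. Let $\re y\ge-1/2$, and put
$\rho=\min(\re y,0)$ and $Z=\diag(1,e^{\rho\tau})$. Denote by $\tilde{\cal T}_J$
the transfer matrix for $Zf$. Its $11$ element is the same as that of
${\cal T}_J$. Treating $g$ as a perturbation, one has
\begin{equation}
\|\tilde{\cal T}_J\|\le\exp\int_Je^{|\tau|/2}g\,d\tau .
\label{direct}
\end{equation}

If $J$ contains no resonance, a better estimate is available. Set
\[
f=e^{-i\vartheta\sigma_x}w,\qquad \vartheta=\tfrac12\arctan(2g/h),
\]
where $\sigma_x$ is the Pauli matrix. Note that $|\vartheta|\le|g/h|$ and
$|\vartheta'|\le|(g/h)'|$. This rotation diagonalizes the matrix in
Eq.~(\ref{sys}) at $y=0$, so that
\[
w'=(iD-y\Pi+R)w,\qquad
R=i\vartheta'\sigma_x-y\left(e^{i\vartheta\sigma_x}\Pi
e^{-i\vartheta\sigma_x}-\Pi\right).
\]
Here $\Pi=\diag(0,1)$, and $D$ is real, diagonal and independent of $y$, with
$|D_{11}|\le g^2/|h|$. Moreover,
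\begin{equation}
\|R\|\le|\vartheta'|+|y\vartheta|,\qquad R_{11}=-y\sin^2\vartheta .
\label{R}
\end{equation}
For $Zw$, the unperturbed evolution is a contraction, and the perturbation has
norm at most $e^{|\rho\tau|}\|R\|$. Summing the Dyson series and undoing the
rotation at the ends of $J$, we obtain
\begin{equation}
\left\|\tilde{\cal T}_J-\diag\left(e^{i\phi_1},e^{i\phi_2-(y-\rho)|J|}\right)
\right\|\le e^{3\delta_J}-1,
\label{adiab}
\end{equation}
where $\phi_j=\int_JD_{jj}d\tau$ and
\[
\delta_J=\sup_Je^{|\rho\tau|}|\vartheta|
+\int_Je^{|\rho\tau|}\left(|\vartheta'|+|y\vartheta|\right)d\tau .
\]

A first consequence is a bound that is uniform in $N\ge1$:
\begin{equation}
\ln|a(k,y)|\le B(k)\equiv C\ln(1+k^{-2}),\qquad y\ge-\tfrac12 .
\label{B}
\end{equation}
Only $y<0$ has to be considered. If $|k|\ge K\equiv1+2\max|S'|$, there are no
resonances, and $|\vartheta|+|\vartheta'|\le Ce^{-|\tau|}/|k|$. In the Dyson
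series for $a$, the zeroth term has modulus one. The first term is $O(k^{-2})$
by Eq.~(\ref{R}), and so is the remainder. This gives Eq.~(\ref{B}).

If $0<|k|<K$, take $L_0=\ln(C/|k|)>0$ such that $|S'|,|S''|\le|k|/2$ for
$|\tau|\ge L_0$. On these two tails $\delta_J\le C/(N|k|^{1/2})$, while the
integral in Eq.~(\ref{direct}) is at most $CN|k|^{1/2}$. One of the two
quantities is bounded, hence $\|\tilde{\cal T}\|\le C$ on the tails. On the
interval $[-L_0,L_0]$, Eq.~(\ref{sys}) gives $\|{\cal T}\|\le e^{L_0}$, and so
$\|\tilde{\cal T}\|\le e^{2L_0}$. Therefore $|a|\le Ck^{-2}$, which completes
the proof of Eq.~(\ref{B}).

\subsection{Passage through the resonances}

We call $k$ regular if it is neither zero nor a critical value of $S'$. The
remaining values form a closed countable set. For regular $k$, the equation
$S'(\tau)=k$ has an even number $m$ of roots, $\tau_1<\dots<\tau_m$. Define
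\begin{equation}
\ell_j=\tau_{j+1}-\tau_j,\qquad
\nu_j=\frac{A^2(\tau_j)}{|S''(\tau_j)|},\qquad
r_j=\sqrt{e^{2\pi\nu_j}-1}.
\label{nu}
\end{equation}

Consider the interval $|\tau-\tau_j|\le d\equiv N^{-3/4}$, with $y$ bounded. We
replace $g$ by $NA(\tau_j)$, $h$ by $N^2S''(\tau_j)(\tau-\tau_j)$, and $y$ by
$0$. The integral of the norm of the omitted terms is
$O(Nd^2+N^2d^3+d)=O(N^{-1/4})$, and this bounds the change of the transfer
matrix. In the variable $x=N|S''(\tau_j)|^{1/2}(\tau-\tau_j)$, the result is the
Landau-Zener system
\[
f_x=\begin{pmatrix}0&\sqrt{\nu_j}\\-\sqrt{\nu_j}&\pm ix\end{pmatrix}f,\qquad
|x|\le X=N^{1/4}|S''(\tau_j)|^{1/2}.
\]
Its transfer matrix is unitary, and $|{\cal T}_{11}|\to e^{-\pi\nu_j}$ as
$X\to\infty$ \cite{Zener}. Equation (\ref{adiab}), applied to $|x|\ge X$, shows
that the error of this limit is $O(1/X)$. A unitary $2\times2$ matrix is fixed
by $|{\cal T}_{11}|$ up to diagonal unitary factors on both sides. Hence, up to
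such factors and an error $O(N^{-1/4})$, the resonance contributes the matrix
$e^{-\pi\nu_j}M_j$, where
\[
M_j=\begin{pmatrix}1&r_j\\-r_j&1\end{pmatrix}.
\]

Outside these intervals, let $\Delta(\tau)$ be the smaller of $1$ and the
distance to the nearest resonance. Then $|S'-k|\ge c\Delta$, so that
$|\vartheta|+|\vartheta'|\le Ce^{-|\tau|}/(N\Delta^2)$ and
$\delta_J=O(1/(Nd))=O(N^{-1/4})$. This includes the two infinite tails.
Multiplying all the matrices, we arrive at
\begin{equation}
a(k,y)=e^{i\theta_0-\pi\sum_j\nu_j}
P_k\!\left(e^{i\theta_1-y\ell_1},\dots,e^{i\theta_{m-1}-y\ell_{m-1}}\right)
+O(N^{-1/4}),
\label{asym}
\end{equation}
where
\begin{equation}
P_k(x_1,\dots,x_{m-1})=
\left[M_m\diag(1,x_{m-1})M_{m-1}\cdots\diag(1,x_1)M_1\right]_{11},
\label{P}
\end{equation}
and $P_k=1$ if $m=0$. The real phases $\theta_j$ depend on $k$ and $N$, but not
on $y$. Their values will not be needed. Equation (\ref{asym}) is uniform on
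compact sets of regular $k$ and on bounded sets of complex $y$ with
$\re y\ge-1/2$.

\subsection{The number of solitons}

Let $\langle\cdot\rangle$ be the average over the phases
$\theta=(\theta_1,\dots,\theta_{m-1})$, regarded as independent and uniformly
distributed. Define
\begin{equation}
W(k,y)=\left\langle\ln\left|P_k\!\left(e^{i\theta_1-y\ell_1},\dots,
e^{i\theta_{m-1}-y\ell_{m-1}}\right)\right|\right\rangle .
\label{W}
\end{equation}
This is the Ronkin function of $P_k$ \cite{PR}, restricted to a line. It is
subharmonic in complex $y$ and independent of $\im y$, hence convex in real $y$.
It vanishes for large $y$, because $P_k(0)=1$. The main result is the following
counting law.

\medskip
{\it Suppose that, for almost every $k$, the numbers $\ell_1,\dots,\ell_{m-1}$
are linearly independent over the rationals. Then, for every bounded continuous
function $\Psi$,
\begin{equation}
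\lim_{N\to\infty}\frac1{N^2}\sum_{y_n>0}\Psi(k_n,y_n)=\int_{y>0}\Psi\,d\mu,
\qquad d\mu=\frac1{2\pi}\,\partial_y^2W\,dk\,dy,
\label{law}
\end{equation}
where $\partial_y^2W$ is understood as a measure. The number of solitons and
their total energy obey
\begin{equation}
\frac{\cal N}{N^2}\to{\cal C}=-\frac1{2\pi}\int\partial_yW(k,0)\,dk,\qquad
\frac{E_{\rm sol}}{N^2}\to\frac1\pi\int W(k,0)\,dk,
\label{C}
\end{equation}
and $0<{\cal C}<\infty$.}
\medskip

The hypothesis is automatic if $m\le2$, and it is verified for the breather in
section 4. To prove the law, we consider $\mu$ and
$\mu_N=N^{-2}\sum_n\delta_{(k_n,y_n)}$ on the larger region $y>-1/2$.

{\it Averaging.} Let $f_N(k)\ge0$. Suppose that for almost every $k$ there is a
continuous function $\Phi_k$ of the phases such that
\[
f_N(k+t/N^2)-\Phi_k\bigl(\theta(k,N)-t\ell\bigr)\to0
\]
locally uniformly in $t$, where $\ell=(\ell_1,\dots,\ell_{m-1})$. Then
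\begin{equation}
\liminf_{N\to\infty}\int f_N\,dk\ge\int\langle\Phi_k\rangle\,dk .
\label{av}
\end{equation}
Indeed, $\int f_Ndk$ is unchanged if $f_N(k)$ is replaced by the mean of
$f_N(k+t/N^2)$ over $|t|\le t_0$. By Fatou's lemma, the left-hand side of
Eq.~(\ref{av}) is at least
\[
\int dk\left[\min_\theta\frac1{2t_0}\int_{-t_0}^{t_0}\Phi_k(\theta-t\ell)\,dt
\right]_+ .
\]
By the Kronecker-Weyl theorem and the independence of the $\ell_j$, the minimum
tends to $\langle\Phi_k\rangle$ as $t_0\to\infty$. A second use of Fatou's lemma
gives Eq.~(\ref{av}).

{\it Upper bound.} Fix $M>0$ and take $f_N=B(k)-\max(\ln|a(k,-1/2)|,-M)$. It is
nonnegative by Eq.~(\ref{B}). By Eqs.~(\ref{shift}) and (\ref{asym}), it
satisfies the above condition with
$\Phi_k=B-\max(\ln|P_k|-\pi\sum_j\nu_j,-M)$. Since $B$ is integrable,
Eq.~(\ref{av}) and the limit $M\to\infty$ yield
\[
\limsup_{N\to\infty}\int\ln|a(k,-\tfrac12)|\,dk\le
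\int\Bigl[W(k,-\tfrac12)-\pi\sum_j\nu_j\Bigr]dk\le\int B\,dk .
\]
The change of variable $dk=|S''|d\tau$ shows that
$\int\sum_j\nu_j\,dk=\int A^2d\tau$. Therefore the trace formula (\ref{trace})
gives
\begin{equation}
\limsup_{N\to\infty}\int(y+\tfrac12)\,d\mu_N\le
\frac1{2\pi}\int W(k,-\tfrac12)\,dk=\int(y+\tfrac12)\,d\mu<\infty .
\label{up}
\end{equation}

{\it Lower bound.} Let $\chi(k)$, $\psi(y)$ and $\zeta(t)$ be smooth,
nonnegative and compactly supported, with $\psi$ supported in $y>-1/2$ and
$\int\zeta\,dt=1$. Take
\[
f_N(k)=\chi(k)\sum_n\psi(y_n)\,\zeta\bigl(N^2(k_n-k)\bigr).
\]
Then $\int f_Ndk=\int\chi\psi\,d\mu_N+o(1)$, since $\int\psi\,d\mu_N$ is bounded
by Eq.~(\ref{up}). The zeros of $a(k,\cdot)$ in the complex plane are
$y_n+iN^2(k_n-k)$. By Eq.~(\ref{asym}), Hurwitz's theorem and the compactness of
the torus of phases, the condition for Eq.~(\ref{av}) holds with
\[
\Phi_k(\theta)=\chi(k)\sum_w\psi(\re w)\,\zeta(\im w).
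\]
The sum runs over the zeros $w$ of the entire function
$p_\theta(w)=P_k(\{e^{i\theta_j-w\ell_j}\})$. The counting measure of these
zeros is $(2\pi)^{-1}\nabla^2\ln|p_\theta|$. Averaging it over $\theta$ and using
$\int\zeta''dt=0$, we find
\begin{equation}
\langle\Phi_k\rangle=\frac{\chi(k)}{2\pi}\int W(k,y)\psi''(y)\,dy .
\label{dens}
\end{equation}
Consequently, $\liminf\int\chi\psi\,d\mu_N\ge\int\chi\psi\,d\mu$.

Thus every local limit of $(y+\frac12)\mu_N$ is at least $(y+\frac12)\mu$, while
Eq.~(\ref{up}) leaves no room for any additional mass. It follows that
$(y+\frac12)\mu_N\to(y+\frac12)\mu$ weakly, with convergence of the total mass.
In particular, no mass is hidden near the non-regular $k$ or at infinity.
Equations (\ref{law}) and (\ref{C}) follow, provided that $\mu$ has no mass on
the line $y=0$.

{\it The line $y=0$.} If $m=2$, then $P_k=1-r_1r_2x_1$, and $\partial_y^2W$ has
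an atom at $y=0$ only if $r_1r_2=1$. The product $r_1r_2$ is locally analytic in
$k$. As $|k|$ increases, the two roots approach each other until one of them
meets a zero of $S''$, where $r_1r_2\to\infty$. Hence $r_1r_2$ is not constant,
and it equals $1$ only for countably many $k$.

If $m\ge4$, write $P_k=\alpha+r_mx_{m-1}\beta$, where $(\alpha,\beta)$ is the
first column of $M_{m-1}\cdots\diag(1,x_1)M_1$. On the torus $|x_j|=1$, the sum
$|\alpha|^2+|\beta|^2$ is constant. The equation $P_k=0$ therefore fixes a
nonzero value of $|\alpha|^2$, and then determines $x_{m-1}=-\alpha/(r_m\beta)$.
In turn, $\alpha=\alpha_0+x_{m-2}\alpha_1$, with nonzero polynomials
$\alpha_{0,1}$ in the remaining variables. So $|\alpha|^2$ is a nonconstant
trigonometric polynomial, whose level sets have measure zero. The zeros of $P_k$
on the torus thus form a smooth graph over a null set, and the orbit of this
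graph under $\theta\to\theta-t\ell$ is a null set too. For almost all $\theta$,
then, $p_\theta$ has no zeros on the line $\re w=0$. By Eq.~(\ref{dens}), there
is no atom at $y=0$.

{\it Positivity.} The polynomial $P_k$ is linear in each variable, and the
coefficient of the monomial $x_1$ is $-r_1r_2$. Applying the identity
$\langle\ln|c_0+c_1e^{i\theta}|\rangle=\ln\max(|c_0|,|c_1|)$ to each variable in
turn, we get $W(k,0)\ge\ln(r_1r_2)$. As $k$ approaches the extreme value of
$S'$, all the $\nu_j$ diverge. Hence $W(k,0)>0$ on an interval, and
${\cal C}>0$. This completes the proof.

\section{The soliton array generated by the static defect}

Let $\omega=0$, and let $A$ be $\sech\tau$ or the Gaussian $e^{-\tau^2}$. Then
$m=2$ for $0<|k|<k_{\max}\equiv\max|S'|$, and $m=0$ for larger $|k|$. With
$\ell=\tau_2-\tau_1$, Eq.~(\ref{W}) gives $W=[\ln(r_1r_2)-y\ell]_+$. The
solitons therefore concentrate on the curve
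\begin{equation}
y=Y(k)\equiv\frac1{2\ell}
\ln\left[\left(e^{2\pi\nu_1}-1\right)\left(e^{2\pi\nu_2}-1\right)\right],
\label{Y}
\end{equation}
and
\begin{equation}
{\cal C}=\frac1{2\pi}\int_{Y>0}\ell\,dk,\qquad
\frac{E_{\rm sol}}{N^2}\to\frac1\pi\int_{Y>0}\ell\,Y\,dk .
\label{static}
\end{equation}

Individual solitons can be located too. The function
$1-r_1r_2e^{i\theta_1-y\ell}$ has simple zeros on the line $\re y=Y$, separated
by $2\pi i/\ell$. Apply Rouch\'e's theorem to Eq.~(\ref{asym}), with $k$ in a
compact set of regular values where $Y>0$. In any bounded range of amplitudes
that contains the values of $Y$ in its interior, the eigenvalues are then
simple, and
\begin{equation}
y_n=Y(k_n)+O(N^{-1/4}),\qquad
V_{n+1}-V_n=\frac{2\pi}{\ell(k_n)}+O(N^{-1/4}).
\label{array}
\end{equation}
Thus neighboring solitons have nearly equal amplitudes, and their velocities
differ by a finite amount. The array separates without any help from TOD.

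For the sech pulse, put $T=\tanh\tau$. The resonances and their parameters are
given by
\[
|k|=2|\Gamma T|(1-T^2),\qquad \nu=\frac1{2|\Gamma|\,|1-3T^2|}.
\]
As $|k|$ grows from $0$ to $k_{\max}=4|\Gamma|/(3\sqrt3)$, the two values of
$|T|$ move from $0$ and $1$ toward $1/\sqrt3$. Hence $(r_1r_2)^2$ increases
monotonically to infinity from the value $(X^2-1)(X-1)$, where
$X=e^{\pi/(2|\Gamma|)}$. This value is at least $1$ exactly when
$X^2-X-1\ge0$, i.e., when $X\ge\varphi=(1+\sqrt5)/2$. In that case $Y>0$ in the
whole band. Since $\int_0^{k_{\max}}\ell\,dk=\max|S|=|\Gamma|$, we obtain
\begin{equation}
{\cal N}=\left[\frac{|\Gamma|}\pi+o(1)\right]N^2\qquad{\rm for}\qquad
0<|\Gamma|\le\Gamma_*=\frac{\pi}{2\ln\varphi}\approx3.26 .
\label{golden}
\end{equation}
To the leading order, $|\Gamma|N^2/\pi$ is also the familiar number of peaks in
the Fourier spectrum of a self-phase-modulated pulse \cite{SL}. In a linear host
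these peaks are interference fringes, which disperse. In the nonlinear host,
Eq.~(\ref{golden}) shows that there is asymptotically one soliton per fringe.

For $|\Gamma|>\Gamma_*$, the equation $r_1r_2=1$ has a single root $k_*>0$, and
the solitons occupy the two bands $k_*<|k|<k_{\max}$. The integral in
Eq.~(\ref{static}) is the area of the part of the graph of $|S'|$ above the
level $k_*$, so that
\begin{equation}
{\cal C}=\frac1\pi\Bigl[\,|S(\tau_1)-S(\tau_2)|-k\ell\,\Bigr]_{k=k_*}
<\frac{|\Gamma|}\pi .
\label{gap}
\end{equation}
For large $|\Gamma|$, the condition $r_1r_2=1$ places the two resonances at the
distance $\ell/2\simeq\sqrt3\pi/(4|\Gamma|\ln2)$ from the inflection point of
$S$, where $|S'''|=16|\Gamma|/(3\sqrt3)$. The bracket in Eq.~(\ref{gap}) is then
$\simeq\frac23|S'''|(\ell/2)^3$, which gives
\begin{equation}
{\cal C}\simeq\frac{\pi^2}{6(\ln2)^3\,\Gamma^2},\qquad|\Gamma|\to\infty .
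\label{large}
\end{equation}

For the Gaussian pulse, $\nu=1/(4|\Gamma|\,|1-4\tau^2|)$. Now $r_1r_2$ increases
monotonically from $0$ to $\infty$ across the band. There is therefore a gap
$|k|<k_*$ at every strength of the defect, and Eq.~(\ref{gap}) holds for all
$\Gamma\ne0$.

\section{The soliton array generated by a breather}

We now take $A=\sech\tau$ and show that the counting law holds for {\em every}
$\Gamma\neq0$ and $\omega>0$. Only the independence of the $\ell_j$ has to be
checked.

Write $S=\Gamma F^2$, with $F=\sech\tau\cos\omega\tau$. This function obeys the
equation of a damped oscillator,
\begin{equation}
F''+2TF'+\kappa^2F=0,\qquad\kappa^2=1+\omega^2,\quad T=\tanh\tau .
\label{osc}
\end{equation}
Its energy ${\cal E}=F'^2+\kappa^2F^2$ is positive, and ${\cal E}'=-4TF'^2$. We
have $S'=2\Gamma G$, where $G=FF'$ satisfies
\begin{equation}
G'=F'^2-2TG-\kappa^2F^2,\qquad G''=-4TF'^2-(4\kappa^2+2T')G-2TG' .
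\label{G}
\end{equation}
At a point where $G'=0$, the first relation shows that neither $F$ nor $F'$
vanishes. The second one then becomes
\begin{equation}
G''=-2G\left[(F'/F)^2+\kappa^2+T'\right].
\label{nondeg}
\end{equation}
Hence the zeros of $G$ are simple, and each lobe of $G$ between consecutive
zeros has exactly one critical point, which is nondegenerate. Let
$s_1<s_2<\dots$ be the positive critical points.

Next we show that
\begin{equation}
|G(s_1)|>|G(s_2)|>\dots
\label{mono}
\end{equation}
The energy ${\cal E}$ strictly decreases for $\tau>0$, so the successive maxima
of $|F|$ decrease. Across each lobe of $G$, the function $|F|$ runs
monotonically between zero and one of these maxima. The value $|F(s_{n+1})|$ is
therefore also taken at a point of the $n$-th lobe. At that point ${\cal E}$ is
larger than at $s_{n+1}$, hence so are $|F'|$ and $|G|$. This proves
Eq.~(\ref{mono}).

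The odd function $S'$ is monotone on $I_0=(-s_1,s_1)$ and on
$I_{\pm n}=\pm(s_n,s_{n+1})$. On $I_n$ it has an analytic inverse $t_n(k)$,
defined on an interval containing $k=0$. The resonances $\tau_j(k)$ are distinct
branches $t_n(k)$. If a nontrivial linear relation among the $\ell_j$ held on an
interval of $k$, we would have
\[
\sum_{|n|\le n_0}d_nt_n(k)=0
\]
with constant coefficients. By the symmetry $t_{-n}(k)=-t_n(-k)$, we may assume
$d_{n_0}\ne0$. Continue this identity analytically to $k=0$, and from there
toward $\bar k=S'(s_{n_0+1})$. As $k\to\bar k$, the derivative of $t_{n_0}$
diverges. All the other branches in the sum are regular at $\bar k$. For
$|n|<n_0$ this follows from Eq.~(\ref{mono}). For $n=-n_0\neq0$, the domain has
the endpoints $-\bar k$ and $-S'(s_{n_0})$, and the latter has the sign of
$\bar k$ and a larger modulus. This is a contradiction.

Thus each integer relation holds only at isolated regular values of $k$, and the
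$\ell_j$ are independent outside a countable set. Equations (\ref{main}),
(\ref{law}) and (\ref{C}) are thereby proved for the breather.

In the outer bands, $|S'(s_2)|<|k|<|S'(s_1)|$, there are only two resonances.
The array there is as regular as in the static case, and is described by
Eqs.~(\ref{Y}) and (\ref{array}). At smaller velocities $m\ge4$, and the
solitons are given by the zeros of a quasiperiodic function, with the
distribution (\ref{law}).

\section{Destruction of the solitons by a strong defect}

Equation (\ref{large}) suggests that the array disappears at $|\Gamma|\sim N$.
We prove this for $A=\sech\tau$, in the following form.

\medskip
{\it There is an absolute constant $C_1$ such that ${\cal N}=0$ whenever
$|\Gamma|>C_1N$, for all $N>0$ and all $\omega$. Conversely, for each $\omega$
there are $\Gamma_0,c>0$ such that ${\cal N}\ge c(N/\Gamma)^2$ whenever
$\Gamma_0\le|\Gamma|\le cN$.}
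\medskip

The first part follows from a nonlinear counterpart of van der Corput's
estimate. Set $y=0$, and let $\alpha_J=\arccos|({\cal T}_J)_{11}|$. This is the
angle by which the unitary matrix ${\cal T}_J$ turns the complex line spanned by
$(1,0)$. By the triangle inequality, it is subadditive under the joining of
intervals. Equation (\ref{sys}) and the rotation of section 2.2 give,
respectively,
\begin{equation}
\alpha_J\le\int_Jg\,d\tau,\qquad
\alpha_J\le2\sup_J|\vartheta|+\int_J|\vartheta'|\,d\tau ,
\label{alpha}
\end{equation}
the second bound being valid if $J$ contains no resonance.

We need two lower bounds with constants independent of $\omega\ge0$:
\begin{equation}
|G'|+\kappa^{-1}|G''|\ge c\,{\cal E},\qquad
{\cal E}\ge\frac{\kappa^2A^2}{3(1+\tau^2)} .
\label{low}
\end{equation}
By Eq.~(\ref{G}), the ratio of the two sides of the first inequality depends
continuously on the unit vector $(\kappa F,F')/\sqrt{\cal E}$, on
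$T/\kappa\in[-1,1]$ and on $T'/\kappa^2\in[0,1]$. The calculation leading to
Eq.~(\ref{nondeg}) shows that it never vanishes on this compact set. For the
second inequality, $F'=-A(\omega\sin\omega\tau+T\cos\omega\tau)$ gives
$3{\cal E}/A^2\ge\omega^2+\cos^2\omega\tau$. The last expression is at least
$\kappa^2/(1+\tau^2)$, because $\cos^2\omega\tau\ge1-\omega^2\tau^2$.

Equations (\ref{osc}) and (\ref{G}) also give $|{\cal E}'|\le4{\cal E}$,
$|G''|\le C\kappa{\cal E}$ and $|G'''|\le C\kappa^2{\cal E}$. Divide the axis
into intervals $J$ of length $l=c_0/\kappa$, with a small absolute constant
$c_0$. Let $A_J$, ${\cal E}_J$ and $\tau_J$ be the values at the midpoint of
$J$, and put $Q=|\Gamma|N^2$. By Eq.~(\ref{low}), either
$|h'|\ge cQ{\cal E}_J$ or $|h''|\ge cQ{\cal E}_J/l$ holds throughout $J$.

In both cases, $h$ has at most two monotone pieces in $J$. For any $H>0$, the
set $|h|\le H$ has length at most $C(Hl/Q{\cal E}_J)^{1/2}$; in the first case
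one uses $\min(l,x)\le\sqrt{lx}$. On this set we apply the first bound in
Eq.~(\ref{alpha}). The rest of $J$ consists of at most four intervals on which
$h$ is monotone and $|h|\ge H$. There the second bound gives $CNA_J/H$. With
$H=(Q{\cal E}_J/l)^{1/3}$, the result is
\[
\alpha_J\le CNA_J\left(\frac{l}{Q{\cal E}_J}\right)^{1/3}
\le CNQ^{-1/3}\,l\left[A_J(1+\tau_J^2)\right]^{1/3}.
\]
The sum over $J$ is bounded by a convergent integral, so that
\begin{equation}
\arccos|a(k,0)|\le C\,(N/|\Gamma|)^{1/3}
\label{vdc}
\end{equation}
for all $k$ and $\omega$.

The same bound holds if $q$ is multiplied by any factor between $0$ and $1$. If
the right-hand side is less than $\pi/2$, no zero of $a$ reaches the real axis
while this factor is reduced to zero. No zero escapes to infinity either, since
$a\to1$ there. As $q=0$ has no eigenvalues, ${\cal N}=0$. In particular, a
sufficiently strong defect converts the fundamental soliton entirely into
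radiation.

To prove the second part, we may take $\Gamma>0$, since complex conjugation of
$q$ only reverses the velocities. By Eqs.~(\ref{nondeg}) and (\ref{mono}), $G$
attains its maximum $G_*$ only at $\tau_*=-s_1$, and
$b\equiv-G''(\tau_*)>0$. This is also true for $\omega=0$, when $\pm s_1$ are
the only critical points. Put
\[
x=\Gamma(\tau-\tau_*),\qquad\hat N=N/\Gamma,\qquad\hat y=y/\Gamma,\qquad
k=2\Gamma G_*-bx_0^2/\Gamma .
\]
In the variable $x$, Eq.~(\ref{sys}) keeps its form, with $N$ and $y$ replaced
by $\hat N$ and $\hat y$, and with $S'-k$ replaced by
\[
\hat h=bx_0^2-2\Gamma^2(G_*-G).
\]
As $\Gamma\to\infty$, we have $A\to A(\tau_*)$ and $\hat h\to b(x_0^2-x^2)$,
locally uniformly with all derivatives. There are two resonances, near
$\pm x_0$, with $\nu_{1,2}\to A^2(\tau_*)/(2bx_0)$. Choose $x_1>0$ so small that
$r_1r_2\ge2$ for $x_1\le x_0\le2x_1$ and all large $\Gamma$.

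Outside a fixed interval of $x$,
\[
|\hat h|\ge c\min(|x|,\Gamma)^2,\qquad|\hat h_x|\le C\min(|x|,\Gamma),\qquad
A+\Gamma|A_x|\le Ce^{-|x|/\Gamma}.
\]
For bounded $\hat y$ with $\re\hat y\ge0$, these inequalities give
$\delta_J\le C/\hat N$ in that region, uniformly in $\Gamma$. The derivation of
Eq.~(\ref{asym}) therefore applies, with an error $O(\hat N^{-1/4})$ that is
uniform in $\Gamma\ge\Gamma_0$. By Rouch\'e's theorem, once $\hat N$ is large
enough, every window of a certain fixed length in the rescaled velocity
$V/\Gamma$ contains an eigenvalue. As $x_0$ runs from $x_1$ to $2x_1$, this
velocity covers a range of length $3bx_1^2\hat N^2$. Hence
${\cal N}\ge c\hat N^2$, as claimed.

\section{Conclusion}

We have determined the soliton content of a large pulse that has crossed a
nonlinear defect in a self-focusing waveguide. The defect increases the number
of solitons from $O(N)$ to ${\cal C}N^2$. Each velocity in the output is fed by
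two or more parts of the pulse, and the solitons result from the interference of
these parts. For the static defect, the amplitudes and the spacing of the array
are given by elementary formulas. For the sech pulse, the array fills the whole
available band of velocities up to the strength $\Gamma_*$, above which a gap
opens. The same counting law holds for a breather of any frequency. When
$|\Gamma|$ exceeds a constant multiple of $N$, all the solitons are destroyed.

The results have the following limitations. The law (\ref{main}) is asymptotic,
and no rate of convergence was obtained for the total count. The constant $C_1$
was not computed. TOD, which breaks the integrability, was not included, so
section 5 does not decide the outcome of the particular simulations of
Ref.~\cite{K}. How long the array (\ref{array}) persists under weak TOD remains
an open question.

\end{document}
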